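# The Gaussian Interference Channel with a Cognitive Relay: Capacity to Within One Bit for All Gains, and Exact Sum Capacity on an Open Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the interference channel with a cognitive relay (IFC-CR), two source-destination pairs are helped by a third transmitter that knows both messages in advance. Rini, Tuninetti, Devroye and Goldsmith found its capacity under strong interference conditions which, in Gaussian noise, hold only on a set of gains of measure zero. This paper determines the capacity region of the complex Gaussian IFC-CR to within one bit per user for all gains. This matches the Etkin–Tse–Wang gap for the interference channel without a relay. The sum capacity is also determined exactly on an unbounded open set of gains. Finally, its high-SNR expansion is found with vanishing error for every nondegenerate channel whose relay power exceeds an explicit threshold. All three results use one relay codeword that is binned against both private messages and used by both decoders.

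**Index Terms.** Capacity; constant gap; dirty paper coding; interference channel with a cognitive relay; sum capacity.

## I. Introduction

A relay that knows the messages of two interfering sources can strengthen the intended signals, cancel the interference, or pre-code against it. It has only one input with which to do this for both destinations. The resulting model, the IFC-CR, contains the InterFerence Channel (IFC), the Cognitive IFC (CIFC) and the Broadcast Channel (BC).

The capacity theorems of Rini, Tuninetti, Devroye and Goldsmith [1, Thms. V.1, V.2] concern channels in which both destinations can decode both messages at no cost. Almost every Gaussian IFC-CR lies outside this class (Remark II.1). We study the Gaussian channel in two ways. At a cost of one bit per user, we remove every condition on the interference. At no cost in sum rate, we replace the strong interference conditions by a condition on one auxiliary codeword, checked at one input distribution.

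### A. Past Work

Achievable regions were given in [2]–[4] and unified in [1]. The Sato-type outer bound is from [5], following [6]. Zero-forcing by the relay yields two degrees of freedom for generic gains [3], [7]. Strong interference results for this and related networks appear in [8].

For Gaussian channels without cross links, [9] proves a gap of three bits, and [10] gives a further outer bound and a capacity result. The closest approximate result is due to Dytso, Rini, Devroye and Tuninetti [11]. They obtain a constant gap for symmetric channels in part of the parameter space, and leave open a regime of moderately weak interference and weak relay links. One-bit results are known for the IFC [12] and the CIFC [13].

Several of our tools are borrowed. The genie signals follow [12], [14]. Generating them from an independent copy of a message is a device of Prabhakaran and Viswanath [15]. We split the relay input by Hoeffding's decomposition [16]. The code is a sub-scheme of [1, Thm. IV.1], which combines rate splitting [17] with binning. For one user it employs Costa's coefficient [18]. Single-bin dirty paper coding by a helper is used against channel states in, for example, [19]. The main new step is the choice of the private signals and of the binned codeword.

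### B. Paper Main Contributions

1. **Outer bound.** We give a computable outer bound, valid for all gains, with no multi-letter term (Thm. III.2).

2. **Capacity to within one bit.** Every point of this bound is achievable to within one bit per user, for arbitrary complex gains (Thm. V.1).

3. **Exact sum capacity.** The Sato-type bound is the sum capacity under a strong interference condition on the binned codeword alone (Thm. VI.1). The condition holds on an unbounded open set (Cor. VI.2).

4. **Sum capacity at high SNR.** We find the sum capacity up to $o(1)$ whenever the channel is nondegenerate and the relay has enough power to cancel both cross signals (Thm. VI.3).

### C. Paper Organization

Section II gives the model. Sections III and IV contain the outer and inner bounds. Section V proves the one-bit result, Section VI treats the sum capacity, and Section VII concludes. The remaining proofs are in the appendices.

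## II. Channel Model

The outputs are
$$Y_i=h_{i1}X_1+h_{i2}X_2+h_{ic}X_c+Z_i=\mathbf h_i\mathbf X+Z_i,\qquad i=1,2, \tag{1}$$
where $\mathbf X=(X_1,X_2,X_c)^{\mathsf T}$ and the gains are complex. The noises are $\mathcal N_{\mathbb C}(0,1)$. Their correlation does not affect capacity, and we take them independent unless stated otherwise.

The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. Over $N$ channel uses, source $i$ sends $X_i^N(W_i)$ and the relay sends $X_c^N(W_1,W_2)$. Each input has average power at most one. Destination $i$ must recover $W_i$ with vanishing error probability. The capacity region is the closure of the set of achievable rate pairs, and $C_\Sigma$ is the sum capacity.

Throughout, $\{i,j\}=\{1,2\}$, logarithms are to base 2, and $[x]^+=\max\{x,0\}$. A *standard* vector has law $\mathcal N_{\mathbb C}(0,I)$.

*Remark II.1 (Scope of the strong interference results).* Both capacity theorems in [1, Sec. V] assume that
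$$I(Y_2;X_2,X_c|X_1)\le I(Y_1;X_2,X_c|X_1)$$
for all input laws. Send a Gaussian $(X_2,X_c)$ along a direction annihilated by $(h_{12},h_{1c})$. The right side vanishes, so the assumption forces $h_{12}h_{2c}=h_{22}h_{1c}$. This is a set of measure zero.

The Gaussian statements [1, Thms. VI.1, VI.2, VI.4] test their conditions only on full-power inputs, which is not sufficient. For example, the gains
$$(h_{11},h_{12},h_{21},h_{22},h_{1c},h_{2c})=\sqrt{\mathsf{snr}}\,(1,2,4,1,1,1)$$
satisfy those conditions for every $\mathsf{snr}$, so the statements would give $C_\Sigma\le\log\mathsf{snr}+O(1)$. However, source powers $1/20$ and $X_c=-4X_1-2X_2$ cancel all interference and achieve $2\log\mathsf{snr}-O(1)$. We do not use these statements.

## III. Outer Bounds

### A. Sato-type outer bound

For $\beta\in\mathbb C^2$ with $\|\beta\|\le1$, let $X_1,X_2,E$ be independent and standard, and put
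$$X_c=\beta_1X_1+\beta_2X_2+\sqrt p\,E,\qquad p=1-\|\beta\|^2. \tag{2}$$
Then $Y_i=g_{i1}X_1+g_{i2}X_2+c_iE+Z_i$, where $g_{ik}=h_{ik}+\beta_kh_{ic}$ and $c_i=h_{ic}\sqrt p$. Define
$$\Phi_j(\beta)=\operatorname{Var}(Y_j)\,\max_{v\in\mathbb C^2\setminus\{0\}}\frac{\|v\|^2+|g_{ii}v_1+c_iv_2|^2}{\|v\|^2+|g_{ji}v_1+c_jv_2|^2}. \tag{3}$$
The next result evaluates the sum-rate bounds of [5], [1, Thm. III.1]. A generalized eigenvalue appears as in the multi-antenna wiretap channel [20].

**Theorem III.1 (Sato-type outer bound).** *For all gains,*
$$C_\Sigma\le\max_{\|\beta\|\le1}\log\min\{\Phi_1(\beta),\Phi_2(\beta)\}.$$

*Proof.* See Appendix A. ∎

### B. IFC-type outer bound

Call $(K_1,K_2,p)$ *admissible* if:

- $p\ge0$;
- each $K_i$ is a $3\times3$ covariance matrix supported on the coordinates $i$ and $c$;
- the diagonal entries of $K_1+K_2+\operatorname{diag}(0,0,p)$ are at most one.

Let $A_i\sim\mathcal N_{\mathbb C}(0,K_i)$, and let $E,E',Z'$ be standard, all independent of each other and of the noises. With $c_i=h_{ic}\sqrt p$, put
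$$Y_i=\mathbf h_i(A_1+A_2)+c_iE+Z_i,\qquad S_i=\mathbf h_jA_i+c_jE'+Z'. \tag{4}$$

**Theorem III.2 (IFC-type outer bound).** *For every $(R_1,R_2)$ in the capacity region, there are an admissible triple and $r_1,r_2\ge0$ such that, for $i=1,2$,*
$$\begin{align}
R_i&\le\log\operatorname{Var}(Y_i|A_j), \tag{5a}\\
R_i+r_j&\le\log\operatorname{Var}(Y_i), \tag{5b}\\
R_i-r_i+r_j&\le\log\operatorname{Var}(Y_i|S_i), \tag{5c}\\
R_i-r_i&\le\log\operatorname{Var}(Y_i|S_i,A_j), \tag{5d}\\
R_i-r_i&\le\log\operatorname{Var}(Y_i|Y_j,A_j). \tag{5e}
\end{align}$$

*Proof.* See Appendix B. ∎

Adding these inequalities so that $r_1,r_2$ cancel gives bounds on $R_1+R_2$, $2R_1+R_2$ and $R_1+2R_2$ of the kind in [12]. The relay spends the power $p$ once, but it appears in the bounds of both users. The inner bound below lets both users benefit from it.

## IV. Inner Bounds

### A. A scheme with one binned codeword

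Let $U_1,U_2,V_1,V_2$ be standard vectors and $E$ a standard scalar, all independent. The vectors $U_i$ and $V_i$ carry the common and private parts of message $i$. Let $X_i$ be linear in $(U_i,V_i)$ and $X_c$ linear in all five variables, subject to the power constraints. For row vectors $t_1,t_2$, define
$$T=E+t_1V_1+t_2V_2,\qquad L_i=\det\operatorname{Cov}(T,Y_i\,|\,U_1,U_2,V_i).$$

**Theorem IV.1 (Inner bound).** *The pair $(R_{1c}+R_{1p}+R_0,\ R_{2c}+R_{2p})$ lies in the capacity region if the five rates are nonnegative and, for $i=1,2$,*
$$\begin{align}
R_0+R_{ip}+R_{ic}&\le\log[\operatorname{Var}(Y_i|U_j)/L_i], \tag{6a}\\
R_0+R_{ip}+R_{ic}+R_{jc}&\le\log[\operatorname{Var}(Y_i)/L_i], \tag{6b}\\
R_0+R_{ip}+R_{jc}&\le\log[\operatorname{Var}(Y_i|U_i)/L_i], \tag{6c}\\
R_0+R_{ip}&\le\log[\operatorname{Var}(Y_i|U_1,U_2)/L_i], \tag{6d}\\
R_{ip}&\le I(V_i;T,Y_i|U_1,U_2), \tag{6e}\\
R_0+R_{jc}&\le\log[\operatorname{Var}(Y_i|U_i,V_i)/L_i], \tag{6f}\\
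R_0&\le\log[\operatorname{Var}(Y_i|U_1,U_2,V_i)/L_i]. \tag{6g}
\end{align}$$
*Bounds (6a)–(6b) are required only if $R_{ic}>0$, bounds (6c)–(6e) only if $R_{ip}>0$, and bounds (6f)–(6g) only if $R_0>0$.*

*Proof.* This is the scheme of [1, Thm. IV.1] with $T$ as the common broadcast codeword and no private broadcast codewords. Appendix C gives a direct proof. ∎

### B. Sub-scheme without common source codewords

**Corollary IV.2.** *Use the inputs (2) and let $T=E+t_1X_1+t_2X_2$. Put*
$$I_i=I(X_i;T,Y_i),\qquad \gamma_i=I(T;Y_i)-I(T;X_1,X_2)=-\log\operatorname{Var}(T|Y_i).$$
*Then*
$$C_\Sigma\ge I_1+I_2+\min\{\gamma_1,\gamma_2,\gamma_1+\gamma_2\}. \tag{7}$$

*Proof.* Take $V_i=X_i$ and $R_{ic}=0$, with no dependence on $U_1,U_2$. Since $I_i=\log[\det\operatorname{Cov}(T,Y_i)/L_i]$, we have
$$I_i+\gamma_i=\log[\operatorname{Var}(Y_i)/L_i]. \tag{8}$$
Thus (6c)–(6e) read $R_0+R_{ip}\le I_i+\gamma_i$ and $R_{ip}\le I_i$. The right sides of (6f)–(6g) equal $-\log\operatorname{Var}(T|Y_i,X_i)\ge\gamma_i$.

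If both $\gamma_i$ are positive, take $R_0=\min_i\gamma_i$ and $R_{ip}=I_i$. Otherwise take $R_0=0$ and $R_{ip}=[I_i+\min\{0,\gamma_i\}]^+$. ∎

## V. Capacity to Within One Bit

**Theorem V.1 (Capacity to within one bit for all gains).** *Let the gains in (1) be arbitrary. If $(R_1,R_2)$ satisfies (5) for an admissible triple and some $r_1,r_2\ge0$, then $([R_1-1]^+,[R_2-1]^+)$ lies in the capacity region.*

For the user with the stronger relay link, one private signal must serve two purposes. It must reach its destination with enough power, and it must remain visible after $T$ is removed. The following lemma supplies a direction that does both.

**Lemma V.2.** *Let $x,d$ be linear functionals on a complex Hilbert space of finite dimension at least two, and let $s\in[0,1]$. There is a unit vector $u$ with*
$$|d(u)|^2\ge s\|d\|^2,\qquad |x(u)|^2\ge\|x\|^2-s\|x-d\|^2.$$

*Proof.* Choose orthonormal $f_1,f_2$, an angle $\theta\in[0,\pi/2]$ and a phase $\omega$ such that
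$$x=\|x\|f_1^*,\qquad d=\omega\|d\|(\cos\theta\,f_1^*+\sin\theta\,f_2^*).$$
Then $\|x-d\|\ge\|x\|\sin\theta$. Take $u=\cos\varphi\,f_1+\sin\varphi\,f_2$, where $\varphi\in[0,\theta]$ and $\sin\varphi=\sqrt s\sin\theta$.

We have $|x(u)|^2=\|x\|^2(1-s\sin^2\theta)$, which gives the second inequality. Since $\cos\varphi\ge\sqrt s\cos\theta$,
$$|d(u)|=\|d\|(\cos\theta\cos\varphi+\sin\theta\sin\varphi)\ge\sqrt s\,\|d\|.\qquad∎$$

*Proof of Theorem V.1.* By symmetry assume $|h_{2c}|\le|h_{1c}|$. We construct variables for Thm. IV.1 with the following property:

> $(\ast)$ For $i=1,2$, the right side of each of (6a)–(6e) is at least the right side of the corresponding bound in (5a)–(5e), minus one.

This suffices. Indeed, set
$$R_0=0,\qquad R_{ic}=\min\{r_i,[R_i-1]^+\},\qquad R_{ip}=[R_i-1]^+-R_{ic}.$$
If $R_{ic}>0$, then $R_{ic}+R_{ip}=R_i-1$. If $R_{ip}>0$, then $R_{ip}=R_i-r_i-1$. In all cases $R_{jc}\le r_j$. Hence $(\ast)$ and (5) imply every required bound in (6).

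**Step 1: A geometric form of the outer bound.** Write
$$n_i=1+|c_i|^2,\qquad b_i=\operatorname{Var}(\mathbf h_iA_j),\qquad \sigma_i=\operatorname{Var}(\mathbf h_iA_i|S_i).$$
Then
$$\operatorname{Var}(Y_i|S_i)=n_i+b_i+\sigma_i,\qquad \operatorname{Var}(Y_i|S_i,A_j)=n_i+\sigma_i. \tag{9}$$
Write $A_i=M_iG_i$, where $M_i$ is a $3\times2$ matrix and $G_i$ is standard. Consider the three-dimensional space
$$\mathcal H_i=\{(v,\tau,e)\in\mathbb C^2\times\mathbb C\times\mathbb C:\ \mathbf h_jM_iv=c_j\tau+e\}$$
with the Euclidean norm. On it define the functionals
$$x_i=\mathbf h_iM_iv,\qquad y_i=\mathbf h_jM_iv,\qquad d_i=x_i-c_i\tau.$$

Condition the standard vector $(G_i,-E,-Z_j)$ on
$$Y_j-\mathbf h_jA_j=\mathbf h_jM_iG_i+c_jE+Z_j.$$
Its conditional covariance is the orthogonal projection onto $\mathcal H_i$. Also, $(A_i,Y_j-\mathbf h_jA_j)$ has the law of $(A_i,S_i)$. Therefore
$$\|x_i\|^2=\sigma_i,\qquad \|y_i\|^2=\frac{n_jb_j}{n_j+b_j},\qquad 1+\|d_i\|^2=\operatorname{Var}(Y_i|Y_j,A_j). \tag{10}$$

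**Step 2: Codes from subspaces.** Choose subspaces $\mathcal P_i\subseteq\mathcal H_i$. Let $V_i=(v_i,\tau_i,e_i)$ be a standard vector in $\mathcal P_i$. The variance of a functional of $V_i$ is the squared norm of its restriction to $\mathcal P_i$. In particular $\operatorname{Cov}(v_i)\preceq I$, so we can set
$$G_i=v_i+(I-\operatorname{Cov}(v_i))^{1/2}U_i,\qquad \mathbf X=M_1G_1+M_2G_2+(0,0,\sqrt p\,E)^{\mathsf T}.$$
These inputs meet the power constraints and produce the outputs in (4). Put $T=E+\tau_1+\tau_2$. By the definition of $\mathcal H_j$,
$$Y_i-c_iT=d_i(V_i)+e_j+Z_i+(\text{a function of }U_1,U_2).$$
It follows that
$$L_i=\det\big(I+\operatorname{Cov}(\tau_j,e_j)\big), \tag{11}$$
$$I(V_i;T,Y_i|U_1,U_2)\ge\log\Big(1+\frac{\operatorname{Var}d_i(V_i)}{1+\operatorname{Var}e_j}\Big), \tag{12}$$
where $\operatorname{Cov}(\tau_j,e_j)$ is the $2\times2$ covariance matrix. Moreover,
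$$\begin{aligned}
\operatorname{Var}(Y_i|U_i)&=n_i+b_i+\operatorname{Var}x_i(V_i),\\
\operatorname{Var}(Y_i|U_1,U_2)&=n_i+\operatorname{Var}y_j(V_j)+\operatorname{Var}x_i(V_i).
\end{aligned} \tag{13}$$

**Step 3: The subspace for user 2.** Let $\mathcal P_2$ be the orthogonal complement in $\mathcal H_2$ of the unit vector $w=(0,1,-c_1)/\sqrt{n_1}$. We have $x_2(w)=y_2(w)=0$ and $|d_2(w)|^2=|c_2|^2/n_1\le1$. Thus
$$\operatorname{Var}x_2(V_2)=\sigma_2,\qquad \operatorname{Var}y_2(V_2)=\frac{n_1b_1}{n_1+b_1},\qquad \operatorname{Var}d_2(V_2)\ge\|d_2\|^2-1. \tag{14}$$
On $\mathcal P_2$ we have $\tau=\bar c_1e$, and hence $y_2=n_1e$. This is Costa's choice for destination 1. By (11),
$$L_1=1+\frac{\operatorname{Var}y_2(V_2)}{n_1}=\frac{n_1+2b_1}{n_1+b_1}\le2,\qquad \operatorname{Var}e_2\le\frac1{n_1}. \tag{15}$$

**Step 4: The subspace for user 1.** Apply Lemma V.2 to $x_1,d_1$ with $s=(1+1/n_1)/2$, and let $\mathcal P_1$ be the span of the resulting unit vector. Since $\|x_1-d_1\|^2\le|c_1|^2$ and $s|c_1|^2=(n_1^2-1)/(2n_1)$, we get
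$$\operatorname{Var}x_1(V_1)\ge\sigma_1-\frac{n_1}2,\qquad \operatorname{Var}d_1(V_1)\ge\frac{1+1/n_1}{2}\,\|d_1\|^2. \tag{16}$$
The space $\mathcal P_1$ is one-dimensional, so (11) gives
$$L_2=1+\operatorname{Var}\tau_1+\operatorname{Var}e_1\le2,\qquad \operatorname{Var}e_1\le1. \tag{17}$$

**Step 5: Verification of $(\ast)$.** Bounds (a) and (b) follow from $L_i\le2$ and $\operatorname{Var}(Y_i|U_j)\ge\operatorname{Var}(Y_i|A_j)$.

At destination 2, bounds (c) and (d) follow from (9), (13), (14) and $L_2\le2$.

At destination 1, equations (13), (15) and (16) give
$$\frac{\operatorname{Var}(Y_1|U_1)}{L_1}\ge\frac{n_1/2+b_1}{L_1}+\frac{\sigma_1}{L_1}\ge\frac{n_1+b_1+\sigma_1}2,$$
$$\frac{\operatorname{Var}(Y_1|U_1,U_2)}{L_1}=n_1+\frac{\operatorname{Var}x_1(V_1)}{L_1}\ge n_1+\frac{\sigma_1-n_1/2}{2}\ge\frac{n_1+\sigma_1}2.$$
By (9), these are bounds (c) and (d).

For (e), consider the argument of the logarithm in (12). For $i=1$ it is at least $1+\|d_1\|^2/2$, by (15) and (16). For $i=2$ it is at least $(1+\|d_2\|^2)/2$, by (14) and (17). By (10), each is at least $\operatorname{Var}(Y_i|Y_j,A_j)/2$. ∎

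*Remark V.3.* Setting $h_{1c}=h_{2c}=0$ recovers the one-bit gap for the IFC [12]. Setting $h_{11}=h_{21}=0$ recovers it for the CIFC [13].

## VI. Exact and Asymptotically Exact Sum Capacity

### A. Strong interference for the binned codeword

**Theorem VI.1 (Exact sum capacity).** *Let $\beta$ maximize $\Phi_2$, and use the inputs (2). Suppose that the maximum in (3), for $j=2$, is attained at $v=(1,-t_1)$, and that $t_2$ solves*
$$\bar t_1t_2+\overline{(g_{11}-c_1t_1)}\,(g_{12}-c_1t_2)=0. \tag{18}$$
*If $T=E+t_1X_1+t_2X_2$ satisfies*
$$I(T;Y_1)\ge\max\{I(T;Y_2),\ I(T;X_1,X_2)\}, \tag{19}$$
*then $C_\Sigma=\log\Phi_2(\beta)$. The same holds with the users exchanged.*

*Proof.* The converse is Thm. III.1. Condition (19) says that $\gamma_1\ge\max\{\gamma_2,0\}$. By (7) and (8),
$$C_\Sigma\ge I_1+\log[\operatorname{Var}(Y_2)/L_2].$$
Given $X_2$, the pair $(T,Y_2-c_2T)$ equals $(t_1,g_{21}-c_2t_1)X_1+(E,Z_2)$ up to a known term. Hence
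$$L_2=1+|t_1|^2+|g_{21}-c_2t_1|^2.$$
At destination 1,
$$\binom{T}{Y_1-c_1T}=\binom{t_1}{g_{11}-c_1t_1}X_1+\binom{t_2}{g_{12}-c_1t_2}X_2+\binom{E}{Z_1}.$$
The two coefficient vectors are orthogonal by (18), so
$$I_1=\log(1+|t_1|^2+|g_{11}-c_1t_1|^2).$$
Thus $2^{I_1}/L_2$ is the quotient in (3) at $v=(1,-t_1)$, and the bounds meet. ∎

Unlike the conditions of [1, Sec. V], condition (19) involves a single distribution and does not ask a destination to decode the interfering source.

We next show that it holds on an open set. Call the gains *nondegenerate* if $h_{1c}h_{2c}\ne0$ and $\delta_1\delta_2\ne0$, where
$$a_{ik}=h_{ik}/h_{ic},\qquad \delta_i=a_{ii}-a_{ji}.$$
Almost all gains are nondegenerate.

**Corollary VI.2 (An open set with known sum capacity).** *Let $h$ be nondegenerate with $|a_{11}|,|a_{21}|>1$. Put*
$$\kappa_1=1+\Big(\frac{|a_{11}|-1}{|a_{12}|+1}\Big)^2,\qquad \kappa_2=1+\Big(\frac{|a_{22}|+1}{|a_{21}|-1}\Big)^2,$$
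*and suppose that*
$$\kappa_1>\kappa_2\,|\delta_1|^2\max\{1,|\delta_2|^{-2}\}. \tag{20}$$
*Then there are a neighborhood $\mathcal O\subset\mathbb C^6$ of $h$ and a finite $\mathsf{snr}_0$ such that $C_\Sigma=\max_\beta\log\Phi_2(\beta)$ for all gains $\sqrt{\mathsf{snr}}\,h'$ with $h'\in\mathcal O$ and $\mathsf{snr}>\mathsf{snr}_0$.*

*Proof.* See Appendix E. ∎

For example, $(h_{11},h_{12},h_{21},h_{22},h_{1c},h_{2c})=(5,1,4,2,1,1)$ gives $\delta_1=\delta_2=1$, $\kappa_1=5$ and $\kappa_2=2$. The channels in Cor. VI.2 have two degrees of freedom, while decoding both messages at one destination allows only one.

### B. Sum capacity at high SNR

For nondegenerate $h$ and $p=1-\|\beta\|^2>0$, define
$$F_j(\beta)=|\delta_i|^2\,p\,\Big(1+\frac{|a_{jj}+\beta_j|^2}{p+|a_{ji}+\beta_i|^2}\Big),\qquad F^\star=\sup_{\|\beta\|<1}\min\{F_1(\beta),F_2(\beta)\}. \tag{21}$$

**Theorem VI.3 (Vanishing gap).** *Let $h$ be nondegenerate with $F^\star\ge|\delta_1\delta_2|^2$. As $\mathsf{snr}\to\infty$, the channel with gains $\sqrt{\mathsf{snr}}\,h$ has*
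$$C_\Sigma=2\log\mathsf{snr}+\log\big(|h_{1c}h_{2c}|^2F^\star\big)+o(1).$$
*The condition on $F^\star$ holds whenever*
$$|h_{12}/h_{1c}|^2+|h_{21}/h_{2c}|^2\le1, \tag{22}$$
*and also whenever $|\delta_1|,|\delta_2|\le1$.*

*Proof.* See Appendix D. ∎

For any nondegenerate channel, (22) holds once the relay links are scaled up sufficiently.

## VII. Conclusion and Future Work

One binned relay codeword achieves the capacity region of every Gaussian IFC-CR to within one bit per user. It also achieves the sum capacity exactly on an open set, and asymptotically when the relay is strong enough.

We have not determined the exact capacity region for all gains. That problem contains the Gaussian IFC, for which even Gaussian Han–Kobayashi coding has recently been reported to be suboptimal [21]. We also do not claim that one bit is the smallest possible gap. A narrower open question is the high-SNR constant for general channels with $F^\star<|\delta_1\delta_2|^2$.

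## References

[1] S. Rini, D. Tuninetti, N. Devroye and A. Goldsmith, "On the capacity of the interference channel with a cognitive relay," arXiv:1107.4600. Theorem numbers and Remark II.1 refer to the July 2011 version.

[2] O. Sahin and E. Erkip, "On achievable rates for interference relay channel with interference cancelation," *Proc. Asilomar Conf.*, 2007.

[3] S. Sridharan, S. Vishwanath, S. A. Jafar and S. Shamai, "On the capacity of cognitive relay assisted Gaussian interference channel," *Proc. IEEE ISIT*, 2008.

[4] J. Jiang, I. Marić, A. Goldsmith and S. Cui, "Achievable rate regions for broadcast channels with cognitive relays," *Proc. IEEE ITW*, 2009.

[5] S. Rini, D. Tuninetti and N. Devroye, "Outer bounds for the interference channel with a cognitive relay," arXiv:1004.4944.

[6] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, 1978.

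[7] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom for the K user interference channel," arXiv:0707.0323.

[8] R. K. Farsani, "Fundamental limits of communications in interference networks, Part III: Information flow in strong interference regime," arXiv:1207.3035.

[9] S. Rini, D. Tuninetti and N. Devroye, "Capacity to within 3 bits for a class of Gaussian interference channels with a cognitive relay," arXiv:1102.3225.

[10] H. Charmchi, G. A. Hodtani and M. Nasiri-Kenari, "A new outer bound for a class of interference channels with a cognitive relay and a certain capacity result," *IEEE Commun. Lett.*, 2013.

[11] A. Dytso, S. Rini, N. Devroye and D. Tuninetti, "On the capacity region of the two-user interference channel with a cognitive relay," arXiv:1409.2370.

[12] R. Etkin, D. Tse and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

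[13] S. Rini, D. Tuninetti and N. Devroye, "Inner and outer bounds for the Gaussian cognitive interference channel and new capacity results," *IEEE Trans. Inf. Theory*, 2012.

[14] E. Telatar and D. Tse, "Bounds on the capacity region of a class of interference channels," *Proc. IEEE ISIT*, 2007.

[15] V. Prabhakaran and P. Viswanath, "Interference channels with source cooperation," *IEEE Trans. Inf. Theory*, 2011.

[16] W. Hoeffding, "A class of statistics with asymptotically normal distribution," *Ann. Math. Statist.*, 1948.

[17] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

[18] M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[19] R. Duan, Y. Liang, A. Khisti and S. Shamai, "Parallel Gaussian networks with a common state-cognitive helper," arXiv:1404.6472.

[20] A. Khisti and G. Wornell, "Secure transmission with multiple antennas I: The MISOME wiretap channel," *IEEE Trans. Inf. Theory*, 2010.

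[21] "A counterexample to the conjectured optimality of Gaussian Han-Kobayashi coding," arXiv:2612.24778.

[22] S. Verdú, "Non-asymptotic achievability bounds in multiuser information theory," *Proc. Allerton Conf.*, 2012.

## Appendix A: Proof of Theorem III.1

Both converses use the following fact. Suppose that $\hat Y_n$ is a function of $D$ for each $n$. Gaussian maximum entropy and concavity of the logarithm give
$$\frac1N h(Y^N|D)\le\log\Big(\frac{\pi e}{N}\sum_n\mathbb E|Y_n-\hat Y_n|^2\Big). \tag{23}$$

Fix a code. Its time-averaged input covariance has a zero $(1,2)$ entry. Raising the diagonal entries to one gives the covariance of (2) for some $\beta$, and does not decrease the variance of any linear combination. Let $\mathbb E[Z_1\bar Z_2]=\rho$ with $|\rho|<1$. By Fano's inequality and (23),
$$\begin{aligned}
N(R_1+R_2-o(1))&\le I(W_2;Y_2^N)+I(W_1;Y_1^N,Y_2^N|W_2)\\
&=I(W_1,W_2;Y_2^N)+I(W_1;Y_1^N|Y_2^N,W_2)\\
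&\le N\log\operatorname{Var}(Y_2)+N\log\frac{\operatorname{Var}(Y_1|Y_2,X_2)}{1-|\rho|^2}.
\end{aligned}$$
Here the variances refer to (2), and the $o(1)$ term does not depend on $\rho$.

Put $f_k=(g_{k1},c_k)$. The maximum in (3), for $j=2$, is at least one, since $f_2$ has a nonzero null vector. Let $\lambda$ be any larger number. Then
$$|f_1v|^2\le(\lambda-1)\|v\|^2+\lambda|f_2v|^2\qquad\text{for all }v.$$
Hence the functional $(\sqrt{\lambda-1}\,v,\sqrt\lambda f_2v)\mapsto f_1v$ has norm at most one. Extending it to $\mathbb C^3$ gives
$$f_1=\sqrt{\lambda-1}\,w+\sqrt\lambda\,zf_2,\qquad \|w\|^2+|z|^2\le1.$$
Choose $\theta=\sqrt\lambda\,z$ and $\rho=z/\sqrt\lambda$. Estimating $Y_1$ by $\theta Y_2$, given $X_2$, yields
$$\begin{aligned}
\operatorname{Var}(Y_1|Y_2,X_2)&\le1-|\rho|^2+|\theta-\rho|^2+\|f_1-\theta f_2\|^2\\
&=1-|\rho|^2+(\lambda-1)\big(\|w\|^2+|z|^2-|\rho|^2\big)\le\lambda(1-|\rho|^2).
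\end{aligned}$$
Letting $\lambda$ decrease gives $R_1+R_2\le\log\Phi_2(\beta)+o(1)$. The symmetric argument applies to the same $\beta$. ∎

## Appendix B: Proof of Theorem III.2

Fix a code. At time $n$, let $\mu_n=\mathbb E\mathbf X_n$ and $A_{i,n}(W_i)=\mathbb E[\mathbf X_n|W_i]-\mu_n$. Each source knows only its own message, so
$$\mathbf X_n=\mu_n+A_{1,n}(W_1)+A_{2,n}(W_2)+(0,0,C_n(W_1,W_2))^{\mathsf T},$$
where $\mathbb E[C_n|W_1]=\mathbb E[C_n|W_2]=0$. The three random terms are uncorrelated. Let $K_i$ and $p$ be the time averages of $\operatorname{Cov}(A_{i,n})$ and $\mathbb E|C_n|^2$. This triple is admissible. Set
$$r_i=\tfrac1N I(W_i;Y_j^N|W_j).$$
We prove (5) for $i=1$; the case $i=2$ is symmetric.

Let $W_2'$ be an independent copy of $W_2$. With fresh noise $Z'_n$, put
$$\tilde S_n=\mathbf h_2\mathbf X_n(W_1,W_2')+Z_n'-\mathbf h_2\big(\mu_n+A_{2,n}(W_2')\big).$$
Then $I(W_1;\tilde S^N|W_2')=Nr_1$, and
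$$\tilde S_n=\mathbf h_2A_{1,n}(W_1)+h_{2c}C_n(W_1,W_2')+Z_n'.$$
The variable $C_n(W_1,W_2')$ has zero mean given $(W_1,W_2)$. It is therefore uncorrelated with every term of $\mathbf X_n(W_1,W_2)$. Consequently, the time-averaged covariance of $(Y_{1,n},Y_{2,n},\tilde S_n,A_{2,n})$ equals the covariance of $(Y_1,Y_2,S_1,A_2)$ in (4).

Omit the superscript $N$, and let $h_0=N\log(\pi e)$ and $J=I(W_1;Y_1)$. By the definition of $r_2$, we have $h(Y_1|W_1)=Nr_2+h_0$. Also, $(\tilde S,W_2')$ is independent of $Y_1$ given $W_1$. Independence of the messages and the chain rule give
$$\begin{aligned}
J&\le I(W_1;Y_1|W_2)=h(Y_1|W_2)-h_0,\\
J&=h(Y_1)-Nr_2-h_0,\\
J&\le I(W_1;Y_1,\tilde S|W_2')=Nr_1+h(Y_1|\tilde S,W_2')-Nr_2-h_0,\\
J&\le I(W_1;Y_1,\tilde S|W_2,W_2')=Nr_1+h(Y_1|\tilde S,W_2,W_2')-h_0,\\
J&\le I(W_1;Y_1,Y_2|W_2)=Nr_1+h(Y_1|Y_2,W_2)-h_0.
\end{aligned}$$
Apply (23) to each entropy, subtracting means and using the linear estimator that is optimal in (4). Fano's inequality gives $J\ge N(R_1-o(1))$, so we obtain (5a)–(5e) up to $o(1)$.

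The admissible triples form a compact set, the $r_i$ are bounded by the power constraints, and the right sides of (5) are continuous. Passing to a subsequence proves (5). The same compactness shows that the region (5) is closed. ∎

## Appendix C: Proof of Theorem IV.1

Every required inequality contains a positive rate. Lower the positive rates slightly, and then scale the inputs by a factor close to one. We may thus assume that the required inequalities and the power constraints are strict. Fix a small $\epsilon>0$, and put
$$R'=I(T;V_1,V_2)+\epsilon=\log\operatorname{Var}(T)+\epsilon.$$
Typicality means weak $\epsilon$-typicality of all subtuples.

**Codebook generation.** Let the indices $m_i,k_i,m_0,b$ have rates $R_{ic},R_{ip},R_0,R'$. Generate independent codewords
$$U_i^N(m_i),\qquad V_i^N(m_i,k_i),\qquad T^N(m_1,m_2,m_0,b),$$
each i.i.d. from its marginal law.

**Encoding.** A tuple $(u_1,u_2,v_1,v_2,t)$ of sequences determines the three inputs through $E=T-t_1V_1-t_2V_2$. Call the tuple *good* if:

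- these inputs meet the power constraints;
- with probability at least $1-\epsilon_N$ over the noise, $(u_1,u_2,v_i,t,Y_i^N)$ is typical for both $i$.

By the law of large numbers and Markov's inequality, there is a sequence $\epsilon_N\to0$ for which a tuple from the i.i.d. joint law is good with probability tending to one.

The relay uses the first $b$ that makes the tuple good, and sends zero if there is none. A source whose codeword violates its power constraint also sends zero. By the one-shot covering lemma [22], the probability that there is no such $b$ is at most
$$\Pr[\text{not good}]+\Pr[\imath>N(R'-\epsilon/2)]+\exp(-2^{N\epsilon/2}).$$
Here the probabilities are under the i.i.d. joint law, and $\imath$ is the information density between $T^N$ and $(V_1^N,V_2^N)$. All three terms vanish.

**Decoding.** Destination $i$ looks for the unique $(m_i,k_i,m_0)$ such that $(U_1^N,U_2^N,V_i^N,T^N,Y_i^N)$ is typical for some $(m_j,b)$. The transmitted tuple passes this test with probability tending to one.

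**Error analysis.** Consider a candidate with incorrect $(m_i,k_i,m_0)$. Let $\mathcal J\subseteq\{U_1,U_2,V_i,T\}$ be the set of its codewords whose full index differs from the transmitted one. The possibilities are:

| Error | $\mathcal J$ | Bound |
|---|---|---|
| $m_i$ wrong | $\{U_i,V_i,T\}$ | (6a) |
| | $\{U_i,U_j,V_i,T\}$ | (6b) |
| $m_i$ right, $k_i$ wrong | $\{U_j,V_i,T\}$ | (6c) |
| | $\{V_i,T\}$ | (6d) |
| | $\{V_i\}$ | (6e) |
| $m_i,k_i$ right, $m_0$ wrong | $\{U_j,T\}$ | (6f) |
| | $\{T\}$ | (6g) |

The three groups can occur only if $R_{ic}$, $R_{ip}$ and $R_0$, respectively, are positive.

The codewords in $\mathcal J$ are independent of each other, of the output, and of the remaining codewords, with one exception. A $T$-codeword with the correct $(m_1,m_2,m_0)$ may affect the relay's choice. Fix its index $b$. Whenever the relay does not choose $b$, the output equals the output in an experiment where the relay skips $b$. Independence holds in that experiment, so we bound the error event there.

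The usual volume and density bounds for typical sets now show that each candidate causes an error with probability at most $2^{-N(\Gamma_{\mathcal J}-O(\epsilon))}$, where
$$\Gamma_{\mathcal J}=\sum_{Q\in\mathcal J}h(Q)-h(\mathcal J|\mathcal J^c,Y_i).$$
For $\mathcal J=\{V_i\}$, this is the right side of (6e). If $T\in\mathcal J$, independence of $U_1,U_2,V_i$ gives
$$\Gamma_{\mathcal J}=h(T)+h(Y_i|\mathcal J^c)-h(T,Y_i|U_1,U_2,V_i)=R'-\epsilon+\log\frac{\operatorname{Var}(Y_i|\mathcal J^c)}{L_i}.$$
The exponent of the number of candidates is at most the left side of the listed bound, plus $R'$ if $T\in\mathcal J$. For small $\epsilon$, the union bound therefore tends to zero. ∎

## Appendix D: Proof of Theorem VI.3

Put
$$\nu_i(\beta)=p+|a_{i1}+\beta_1|^2+|a_{i2}+\beta_2|^2.$$
With gains $\sqrt{\mathsf{snr}}\,h$ and inputs (2), we have $\operatorname{Var}(Y_i)=1+\mathsf{snr}\,|h_{ic}|^2\nu_i$.

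**Achievability.** Fix $\beta$ with $p>0$. In Cor. IV.2 choose
$$t_i=(a_{ji}+\beta_i)/\sqrt p. \tag{24}$$
Then $Y_i=\sqrt{\mathsf{snr}}\,h_{ic}(\sqrt p\,T+\delta_iX_i)+Z_i$. Hence $I_i\ge\log(\mathsf{snr}\,|h_{ic}\delta_i|^2)$, and
$$\operatorname{Var}(T|Y_i)\longrightarrow\frac{|\delta_i|^2(1+|t_j|^2)}{\nu_i}=\frac{|\delta_1\delta_2|^2}{F_i(\beta)}. \tag{25}$$
By (7),
$$\liminf_{\mathsf{snr}\to\infty}\frac{2^{C_\Sigma}}{\mathsf{snr}^2|h_{1c}h_{2c}|^2}\ge\min\Big\{F_1,\ F_2,\ \frac{F_1F_2}{|\delta_1\delta_2|^2}\Big\}.$$
The supremum of the right side over $\beta$ is $F^\star$, because $F^\star\ge|\delta_1\delta_2|^2$.

**Converse.** We bound $\Phi_2$ uniformly in $\beta$, including near $p=0$. Fix $\eta\in(0,1)$. Given $\|\beta\|\le1$, put $\beta'=(1-\eta)\beta$ and $p'=1-\|\beta'\|^2$. Then $p'\ge\max\{p,\eta\}$.

For a unit vector $v$, let $z=(a_{21}+\beta_1)v_1+\sqrt p\,v_2$. The quotient in (3) is
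$$\frac{1+\mathsf{snr}\,|h_{1c}|^2|z+\delta_1v_1|^2}{1+\mathsf{snr}\,|h_{2c}|^2|z|^2}.$$
If $|z|\ge\eta$, it is bounded by a constant depending only on $h$ and $\eta$. If $|z|<\eta$, it is at most $1+\mathsf{snr}\,|h_{1c}|^2(|\delta_1v_1|+\eta)^2$. In this second case,
$$|a_{21}+\beta_1'|\,|v_1|\le2\eta+\sqrt p\,|v_2|\le\sqrt{p'}\,(2\sqrt\eta+|v_2|).$$
Squaring and adding $p'|v_1|^2$ gives
$$|v_1|^2\le(1+2\sqrt\eta)^2\,\frac{p'}{p'+|a_{21}+\beta_1'|^2}.$$
Since $\nu_2(\beta)=\nu_2(\beta')+O(\eta)$, we conclude that, uniformly in $\beta$,
$$\frac{\Phi_2(\beta)}{\mathsf{snr}^2|h_{1c}h_{2c}|^2}\le F_2(\beta')+O(\sqrt\eta)+O_\eta(1/\mathsf{snr}).$$
The analogous bound holds for $\Phi_1$ with the same $\beta'$. Apply Thm. III.1, let $\mathsf{snr}\to\infty$, and then let $\eta\to0$.

**The sufficient conditions.** Under (22), take $\beta=-(1-\eta)(a_{21},a_{12})$. Then $p\ge\eta$, $|a_{ji}+\beta_i|\le\eta$, and $a_{jj}+\beta_j\to\delta_j$ as $\eta\to0$. By (21), $\liminf_{\eta\to0}F_j\ge|\delta_1\delta_2|^2$ for both $j$.

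If instead $|\delta_1|,|\delta_2|\le1$, then $F_j(0)\ge|\delta_i|^2\ge|\delta_1\delta_2|^2$. ∎

## Appendix E: Proof of Corollary VI.2

Since $|a_{21}|>1$, formula (21) defines $F_2$ continuously on the closed unit ball. We have $F_2(\beta)\le|\delta_1|^2p\,\kappa_2$ and $F_2(0)\ge|\delta_1|^2$. Every maximizer $\beta^\star$ of $F_2$ therefore has $p\ge1/\kappa_2$.

Also, $p+|a_{12}+\beta_2|^2\le(1+|a_{12}|)^2$, so $F_1(\beta)\ge|\delta_2|^2p\,\kappa_1$. By (20),
$$F_1(\beta^\star)>\max\{F_2(\beta^\star),\ |\delta_1\delta_2|^2\}. \tag{26}$$

Take any sequence of gains $\sqrt{\mathsf{snr}}\,h'$ with $h'\to h$ and $\mathsf{snr}\to\infty$. It suffices to show that Thm. VI.1 applies eventually along a subsequence.

For $j=2$, the maximum $\lambda$ in (3) is the larger root of
$$u_2\lambda^2-(u_1+u_2+D)\lambda+u_1=0,$$
where $u_k=1+|g_{k1}|^2+|c_k|^2$ and $D=|g_{11}c_2-g_{21}c_1|^2$. The smaller root lies in $(0,1]$. Uniformly in $\beta$, we have $u_1=O(\mathsf{snr})$, and $u_2$ is of exact order $\mathsf{snr}$ because $|a_{21}|>1$. Thus $\lambda=D/u_2+O(1)$. Since $D/\mathsf{snr}^2\to p\,|h_{1c}h_{2c}\delta_1|^2$,
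$$\Phi_2(\beta)/\mathsf{snr}^2\longrightarrow|h_{1c}h_{2c}|^2F_2(\beta)\qquad\text{uniformly in }\beta.$$
Along a subsequence, maximizers of $\Phi_2$ therefore converge to a maximizer $\beta^\star$ of $F_2$.

At these maximizers, $p$ stays away from zero and $\lambda$ is of order $\mathsf{snr}$. For a unit maximizing vector $v$, the numerator in (3) is $O(\mathsf{snr})$, so the denominator is $O(1)$. Hence
$$(a_{21}+\beta_1)v_1+\sqrt p\,v_2\to0.$$
It follows that eventually $v_1\ne0$, and that $t_1=-v_2/v_1$ converges to the value (24) at $\beta^\star$.

Now $d:=g_{11}-c_1t_1=\sqrt{\mathsf{snr}}\,(h_{1c}\delta_1+o(1))$. Equation (18) therefore eventually has the solution
$$t_2=\frac{\bar d\,g_{12}}{\bar d\,c_1-\bar t_1},$$
which also converges to the value (24) at $\beta^\star$.

The covariance of $(T,Y_i/\sqrt{\mathsf{snr}})$ thus has the same limit as in Appendix D, so (25) holds at $\beta^\star$. By (26), eventually
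$$\operatorname{Var}(T|Y_1)<\min\{1,\operatorname{Var}(T|Y_2)\},$$
which implies (19). ∎
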